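\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\no}[1]{\par\medskip\noindent\textbf{#1}\ }
\newenvironment{stmt}[1]{\no{#1}\slshape}{\par}
\newcommand{\done}{\hfill$\clubsuit$}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Ob}{\mathcal{O}b}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Exal}{Exal}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\CH}{CH}
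\DeclareMathOperator{\dv}{div}

\title{Weighted counts of curves on singular $K$-trivial threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
Let $X_0$ be a smoothable $K$-trivial Gorenstein threefold with isolated singularities. We show that the virtual number of curves which a connected component of its Hilbert scheme contributes to a smoothing is a weighted Euler characteristic of that component. Nothing is assumed about the curves or the component. The weight is computed from the component and from the deformations of a Cohen--Macaulay module at the singular points. It is independent of the smoothing for simple singularities, but not in general. For nodes we make it explicit.
\end{abstract}

\section{Introduction}

\no{0.1} Let $X_0$ be a projective Gorenstein threefold with isolated singularities, which is the central fiber of a flat projective family whose other fibers $X_t$ are smooth. Fix a connected component $I'$ of the Hilbert scheme of subschemes $Z\subset X_0$ of dimension at most one. Let $p\colon I\to I'$ and $q\colon I\to X_0$ be the projections of the universal family, and assume that
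\[
q^*\omega_{X_0}\cong p^*\K \tag{0.1.1}
\]
for a line bundle $\K$ on $I'$. This is automatic if $\omega_{X_0}$ is trivial. The part of the Hilbert scheme of $X_t$ which specializes to $I'$ has virtual dimension zero, and its virtual class specializes to a class
\[
\gamma(I')\in\CH_0(I').
\]
Its degree is the virtual number of curves contributed by $I'$.

Our main result, Theorem 3.6, is the formula
\[
\gamma(I')=\sum_{j\ge0}c_1(\K)^j\cap c_j(\mu),
\]
where $\mu$ is a constructible function on $I'$ and $c_j(\mu)$ is the $j$-dimensional part of its MacPherson class. When $\K$ is trivial it gives
\[
\deg\gamma(I')=\chi(I',\mu).
\]
The value of $\mu$ at $\{Z\}$ is determined by the formal neighborhood of $Z$ in $X_0$ and the germs of the smoothing at the singular points on $Z$. The Hilbert schemes of the $X_t$ do not enter. For simple singularities, and in particular for nodes, the smoothing does not enter at all (Proposition 3.8). Example 5.3 shows that this cannot be extended to all isolated Gorenstein singularities.

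\medskip
Clemens and Kley \cite[Thms.~3.3, 3.5]{CK} computed $\gamma(I')$ for nodal $X_0$. Their curves are local complete intersections, unobstructed in an ambient manifold, and their curvilinear obstructions are restricted. The components of the normal cone must have smooth supports with generically smooth curves. Families which meet the nodes must lie on surfaces smooth at the nodes, and the curves through each node must form a smooth divisor. We remove all of these conditions. We do require a smoothing, which is not needed to define the localized Chern class of \cite{CK}, but which exists in all the examples there.

For smooth $X_0$ our function is Behrend's function $\nu$, and the Euler characteristic formula is his theorem \cite{Be}. On singular threefolds $\mu$ and $\nu$ differ. For instance, if $X_0$ is nodal with $\omega_{X_0}$ trivial and $I'$ is smooth, we find (Theorem 4.6)
\[
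\deg\gamma(I')=(-1)^{\dim I'}\chi(I'\setminus D),
\]
where $D$ is the locus on which $\O_Z$ has infinite projective dimension. For local complete intersection curves, $D$ is automatically a normal crossing divisor, and we recover the logarithmic formula of \cite{CK}.

Like those of \cite{CK}, our counts are virtual. Knutsen \cite{Knu} gives conditions under which the curves contributed by a linear system on a surface are smooth and isolated. The degeneration formulas of \cite{LR,HL} compare total invariants across a conifold transition, and do not separate the components of the Hilbert scheme.

\medskip
In \S1 we study deformations of $Z$ relative to those of a syzygy module at the singular points. The relative obstruction sheaf turns out to be $\Omega^1_{I'}\otimes\K^{-1}$, just as on a smooth threefold. In \S2 we build Kuranishi charts for this problem; they are singular in general. The main theorem is proved in \S3, nodes are treated in \S4, and \S5 contains examples.

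Several ideas are borrowed. Cones are glued in the manner of Li and Tian \cite{LT}, and syzygies are used as in \cite{JS}. The count in Lemma 2.6 is modeled on that of smoothing components in \cite{GL}. Lemma 3.2 uses the canonical rational equivalence of \cite{Kr}. That tangent vectors annihilate the normal cone is, on a smooth threefold, the central point of both \cite{CK} and \cite{Be}.

\no{0.2 Conventions and Notation} We work over $\C$. The normal cone of $S$ in $Y$ is $C_{S/Y}$, and $z_V^!$ denotes intersection with the zero section of a bundle $V$. We write $\Eu_S$ for the local Euler obstruction of $S$. MacPherson's transformation \cite{Ma} takes $\Eu_S$ to the Chern--Mather class of $S$, and $\deg c_0(\mu)=\chi(I',\mu)$. Defined through the Nash blow-up, $\Eu$ makes sense over a complete local ring and commutes with completion. Sheaves keep their names after base change. A \emph{lift} of a flat sheaf or subscheme is a flat extension over a nilpotent thickening of the base.

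\section{Generalities}

\no{1.1} Let $\X\to B$ be the given family. Here $B$ is a smooth affine curve, and $t$ is a function on $B$ whose only zero is a simple one at $0$. Put $\omega=\omega_{\X/B}$ and $\Xi=\operatorname{Sing}X_0$. After replacing $B$ by an \'etale neighborhood of $0$, we may assume that $I'$ is the fiber over $0$ of an open and closed subscheme $H$ of the relative Hilbert scheme, projective over $B$. We shrink $B$ when convenient.

Fix an affine cover $\{U_i\}$ of $\X$ such that $U:=U_0$ contains $\Xi$ and the other members miss $\Xi$. We also fix a trivialization of $\omega$ on $U$.

\no{1.2} Let $\I$ be the universal ideal on $\X\times_BH$, and choose an exact sequence
\[
0\to\M\to F_1\to F_0\to\I\to0
\]
with $F_0,F_1$ locally free. Let $\F=[\M\to F_1\to F_0]$, in degrees $-2,-1,0$, with differential $d$. The sheaf $\M$ is flat over $H$ with maximal Cohen--Macaulay fibers, so it is locally free away from $\Xi$. Since $\X/B$ is Gorenstein, the same is true of $\M^\vee$, and $R\sHom(\M,\O\otimes N)=\M^\vee\otimes N$ for every module $N$ on the base.

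Given $\Spec A\to H$ and an $A$-module $N$, set
\[
T^i(N)=\Ext^i_{U_A}(\M,\M\otimes N).
\]
Over a square-zero extension of $A$ by $N$, lifts of $\M|_U$ are obstructed in $T^2(N)$ and form a torsor under $T^1(N)$.

\begin{stmt}{1.3 Lemma}
Let $A'$ be a square-zero extension of $A$ by $N$, and let $W\subset\X$ be affine and open. Every lift of $\I|_W$ to $A'$ is isomorphic to the ideal of a unique lift of $Z\cap W$.
\end{stmt}

\no{1.4 Proof:} Away from $\Xi$ the lift $\I'$ is perfect. Its determinant lifts $\O$, and is trivial because $H^1(W_A\setminus\Xi,\O\otimes N)=H^2_\Xi(\O\otimes N)=0$. The isomorphism $\I'\to\det\I'\cong\O$ on the complement of $Z\cup\Xi$ extends over $W$, since $\O$ has depth at least two along that set. The extension lifts $\I\subset\O$, so it is injective with flat cokernel. For the same reason of depth, an isomorphism between two such ideals is multiplication by a unit.\done

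\no{1.5} Consider the complexes
\[
\L(N)=\sHom^\bullet(\F,\F\otimes N),\qquad \G=\F^\vee\Lo\F ,
\]
and let $\G_0$ be the fiber of the trace $\G\to\O$. Note that $\tau_{\ge1}\L(N)$ is the two-term complex $[\L^1(N)/d\L^0(N)\to\L^2(N)]$.

\begin{stmt}{1.6 Lemma}
There is a coherent sheaf $\Ob$ on $H$ such that, naturally in $A$ and $N$,
\[
\mathbb H^2(\X_A,\tau_{\ge1}\L(N))=\Ob\otimes N,\qquad
\Hom(\Ob_A,N)=\Hom(\I,\O_Z\otimes\omega\otimes N).
\]
In particular $\Ob|_{I'}\cong\Omega^1_{I'}\otimes\K^{-1}$.
\end{stmt}

\no{1.7 Proof:} The map $\G\Lo N\to\L(N)$ is an isomorphism on all terms except the one in degree zero involving $\M$ twice. Away from $\Xi$, we have $\tau_{\le0}\L(N)=\O\otimes N$, and this splits the trace. So the cone of $\G_0\Lo N\to\tau_{\ge1}\L(N)$ has cohomology supported on $\Xi$ and in degrees $\le0$. If $\pi$ is the projection to $H$, it follows that
\[
\mathbb H^2(\tau_{\ge1}\L(N))=H^2(R\pi_*\G_0\Lo N).
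\]
By biduality, $R\sHom(\G,\omega\otimes N)=R\sHom(\I,\I\otimes\omega\otimes N)$. The trace is dual to the inclusion of the zeroth cohomology sheaf $\omega\otimes N$. Thus $R\sHom(\G_0,\omega\otimes N)$ begins in degree one, with the sheaf
\[
\sExt^1(\I,\I\otimes\omega\otimes N)=\sHom(\I,\O_Z\otimes\omega\otimes N),
\]
where the equality is Lemma 1.3. By Grothendieck duality, $R\pi_*\G_0$ lies in degrees $\le2$, and $\Ob:=R^2\pi_*\G_0$ has both properties. The last assertion follows from (0.1.1) and the identity $\Hom(\I,\O_Z\otimes N)=\Hom(\Omega^1_{I'}\otimes A,N)$.\done

\no{1.8} Suppose we are given a square-zero extension $A'$ of the $\O_B$-algebra $A$ by $N$, \emph{together with a lift $\M'$ of $\M|_U$}. On each $U_i$ lift the graded sheaf $\F$, using $\M'$ when $i=0$. Lift $d$ to a map $d_i$; this is possible because $\sExt^1(\M,\O\otimes N)=0$. The overlaps miss $\Xi$, so on them the graded lifts can be identified. The pair
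\[
f_i=d_i^2\in\L^2(N),\qquad g_{ij}=d_j-d_i\in\L^1(N)/d\L^0(N)
\]
is a \v Cech cocycle. Its class
\[
o(A',\M')\in\Ob\otimes N
\]
is independent of the choices, and is natural for maps of extensions.

\begin{stmt}{1.9 Lemma}
(a) The class $o(A',\M')$ vanishes if and only if $\Spec A\to H$ extends to a map $\Spec A'\to H$ which induces $\M'$.

(b) Let $N'\subset N$. Any $c\in\Ob\otimes N'$ which maps to zero in $\Ob\otimes N$ equals $o(A',\M')$ for some extension $A'$ of $A$ by $N'$ and some lift $\M'$.
\end{stmt}

\no{1.10 Proof:} (a) If the class vanishes, we may arrange that $d_i^2=0$ and that the lifted complexes are isomorphic on overlaps. They resolve local lifts of $\I$, which by Lemma 1.3 glue to a lift of $Z$. On an affine set, two lifts of $\F$ resolving the same ideal are isomorphic, so the induced lift of $\M|_U$ is $\M'$. The converse is clear.

(b) Represent $c$ by $(f_i,g_{ij})$ with $g_{ij}\in\L^1(N')$. By hypothesis
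\[
f_i=[d,a_i],\qquad g_{ij}=a_j-a_i+[d,h_{ij}]
\]
with $a_i\in\L^1(N)$ and $h_{ij}\in\L^0(N)$. Write $A[N]$ for the trivial extension, and put $\mathbf Q_i=(\F\otimes A[N],d+a_i)$ and $N''=N/N'$. The reductions $\bar{\mathbf Q}_i$ over $A[N'']$ are complexes, identified on overlaps by $1+\bar h_{ij}$. As in (a), they come from a lift of $Z$. This gives a homomorphism $\theta\colon A\to A[N'']$ and isomorphisms $\phi_i\colon\theta^*\F\to\bar{\mathbf Q}_i$.

The maps $\phi_j\phi_i^{-1}$ and $1+\bar h_{ij}$ differ by a closed element of $\L^0(N'')$. On an overlap such an element is a scalar plus a coboundary, so it lifts to a closed element of $\L^0(N)$. After changing $h_{ij}$ we may therefore assume $\phi_j\phi_i^{-1}=1+\bar h_{ij}$.

Now let $A'=A\times_{A[N'']}A[N]$, formed with $\theta$. This is an extension of $A$ by $N'$. Gluing $\F$ to $\mathbf Q_i$ along $\phi_i$ gives local lifts of $\F$ over $A'$. Under the identifications $(1,1+h_{ij})$ their cocycle is $(f_i,g_{ij})$.\done

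\no{1.11} Fix $z=\{Z\}\in I'$. Let $A$ be a local Artinian $\O_{B,0}$-algebra with residue field $\C$, and let $\M$ be any lift of $\M_z|_U$ over $A$. Since $\M$ has depth three along $\Xi$,
\[
T^1(A)=H^1(U_A\setminus\Xi,\mathcal End\,\M)=H^2_\Xi(\M^\vee\Lo\M).
\]
Cup product, trace and the residue $H^3_\Xi(\omega)\to A$ define a bilinear pairing
\[
\langle\ ,\ \rangle\colon T^1(A)\times T^1(A)\to A,
\]
compatible with base change. It is the local duality pairing between $H^2_\Xi(\M^\vee\Lo\M)$ and $\Ext^1(\M^\vee\Lo\M,\omega)=T^1(A)$. Hence it is perfect for $A=\C$.

We also allow $A$ to be a power series ring, with $\M$ a module over $\O(U)\hat\otimes A$. Then $T^1(A)$ and $T^2(A)$ are finite $A$-modules, equal to the limits of their Artinian versions, and the pairing passes to the limit. They are killed by a power of $t$, because $\M$ is locally free where $\X/B$ is smooth.

Now let $A$ be Artinian again, and let $\M$ come from a map $\Spec A\to I'$. Trivialize $\K$ at $z$. This gives a pairing $(\ ,\ )$ between $\Ob\otimes A$ and $\Der(\O_{I'},A)=\Hom(\I,\O_Z)$. It also trivializes $\omega$ on $Z$. Comparison with the trivialization on $U$ gives a unit on $Z\cap U$, which we extend to a function $\vartheta$ on $U_A$. For a derivation $\beta$, let $\kappa(\beta)\in T^1(A)$ be the Kodaira--Spencer class of $\M$. For $\alpha\in T^1(A)$, put $\partial\alpha=o(A[\epsilon],\alpha)$.

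\begin{stmt}{1.12 Lemma}
We have $(\partial\alpha,\beta)=\pm\langle\alpha,\vartheta\kappa(\beta)\rangle$. The image of $\kappa\colon T_zI'\to T^1(\C)$ has dimension $\frac12\dim T^1(\C)$.
\end{stmt}

\no{1.13 Proof:} Lift $\F$ on $U$ as in 1.8, using $\alpha$. On an affine cover of $U\setminus\Xi$, identify the graded lift with the trivial one. The square of the differential, the differences of the differentials and the transition maps form a cocycle for $\mathbb H^2_\Xi(\L^{\ge0}(A))$, whose image in $\Ob\otimes A$ is $\partial\alpha$. The terms of positive degree have depth three along $\Xi$. So this group equals $H^2_\Xi(\L^0(A))=T^1(A)$, and our cocycle corresponds to $\alpha$.

The same holds with $\G$ in place of $\L(A)$, if we filter $\G$ by the stupid filtrations of its factors. As $H^i_\Xi(\O)=0$ for $i\le2$, the local class also lies in $\mathbb H^2_\Xi(\G_0)=\mathbb H^2_\Xi(\G)$. We obtain $(\partial\alpha,\beta)$ by applying to it the map $\G\to\omega[1]$ defined by $\beta$, and taking the residue.

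But $\beta$ comes from a first-order deformation of the complex $\F$. Its class in $\Ext^1(\F,\F)$ thus preserves the stupid filtration, and induces $\kappa(\beta)$ on $\M$. So on $\G^{\ge0}$ our map factors through the piece of degree zero, where it is the pairing with $\vartheta\kappa(\beta)$. This proves the formula.

Let $L=\kappa(T_zI')$. By Lemma 1.9(a), $L=\ker\partial$, and by the formula this is the orthogonal complement of $\vartheta L$. Finally, $T^1(\C)$ is supported on $Z\cap\Xi$, where $\vartheta$ is a unit.\done

\section{Charts}

\no{2.1} Let $S=\Spec A_0\subset H$ be affine and open. A \emph{thickening} $T$ of $S$ is a finitely generated $\O_B$-algebra $A$ with a nilpotent ideal $\ga$ such that $A/\ga=A_0$, together with a lift of $\M|_U$. A morphism of thickenings restricts to the identity on $S$ and includes an isomorphism of lifts. Below, $N$ denotes a finite $A_0$-module.

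Let $\Ex(T,N)$ be the module of square-zero extensions of $T$ by $N$, and $\Der(T,N)$ the automorphism group of the trivial one. Flat modules can be glued over fiber products of rings when one of the maps is a nilpotent surjection. Hence we have the usual exact sequences (see \cite[\S2]{Hal}). For $0\to N'\to N\to N''\to0$ there is
\[
\Der(T,N)\to\Der(T,N'')\to\Ex(T,N')\to\Ex(T,N)\to\Ex(T,N''). \tag{2.1.1}
\]
For a closed embedding $T\subset T'$ with ideal $\gb$ there is
\[
0\to\Der(T,N)\to\Der(T',N)\to\Hom(\gb,N)\to\Ex(T,N)\to\Ex(T',N). \tag{2.1.2}
\]
Forgetting the module gives
\begin{multline}
0\to T^0(N)\to\Der(T,N)\to\Der_B(A,N)\to T^1(N)\\
\to\Ex(T,N)\to\Exal_B(A,N)\to T^2(N). \tag{2.1.3}
\end{multline}

Recall from \cite{Har} that coherent functors are closed under kernels, cokernels and extensions, and that a left exact coherent functor is representable. The functors $T^1$ and $T^2$ are coherent. Indeed, they are the first and second hypercohomology of the cone of
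\[
\M^\vee\Lo\M\otimes N\to R\sHom(\M,\M\otimes N)
\]
on the projective scheme $\X_{A_0}$, and the hypercohomology of either term is coherent in $N$. By (2.1.3), $\Ex(T,-)$ is coherent. By Lemma 1.9(a),
\[
o\colon\Ex(S,N)\to\Ob\otimes N\quad\text{is injective.} \tag{2.1.4}
\]

\no{2.2} Choose a vector bundle $V$ of rank $r$ on $H$ and a surjection $V\to\Ob$. A \emph{chart} over $S$ is a scheme $Y=\Spec\Lambda$, where $\Lambda$ is a Noetherian $\O_B$-algebra, complete along an ideal $\ga$ with $\Lambda/\ga=A_0$. It comes with compatible structures of thickening on the schemes $Y_k=\Spec\Lambda/\ga^{k+1}$, and with an element $s\in V\otimes\ga/\ga^2$. We require:
\begin{enumerate}
\item[(i)] $s$ lifts $o(Y_1)$, and its coefficients generate $\ga/\ga^2$;
\item[(ii)] if $T$ is an extension of $S$ by $N$ and $v\in V\otimes N$ lifts $o(T)$, some morphism $T\to Y_1$ pulls $s$ back to $v$;
\item[(iii)] the maps $\Ex(Y_k,N)\to\Ex(Y_{k+1},N)$ vanish.
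\end{enumerate}

\begin{stmt}{2.3 Proposition}
Charts exist, and are unique up to an isomorphism preserving $s$. The completed localization of a chart is a chart over the corresponding principal open subset of $S$. The completion of $Y$ at a closed point $z\in S$ is a versal deformation of $\M_z|_U$ over $B$.
\end{stmt}

\no{2.4 Proof:} Let $G(N)\subset V\otimes N$ be the inverse image of $\Ex(S,N)\subset\Ob\otimes N$. This coherent functor is left exact. To see this, suppose that $v\in V\otimes N'$ lies in $G(N)$, and maps to $e\in\Ex(S,N)$. By (2.1.4) the image of $e$ in $\Ex(S,N'')$ is zero, so $e$ comes from some $e'\in\Ex(S,N')$. The difference between $o(e')$ and the class of $v$ dies in $\Ob\otimes N$. By Lemma 1.9(b) it lies in $\Ex(S,N')$, so $v\in G(N')$.

Thus $G=\Hom(N_1,-)$ for a quotient $N_1$ of $V^\vee$. The universal element $s$ defines an extension $Y_1$ of $S$ by $N_1$ satisfying (i) and (ii). Since $G\to\Ex(S,-)$ is onto, (2.1.2) shows that $\Ex(S,-)\to\Ex(Y_1,-)$ is zero and gives an exact sequence
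\[
0\to\Der(S,N)\to\Der(Y_1,N)\to\ker(V\otimes N\to\Ob\otimes N)\to0. \tag{2.4.1}
\]
We claim that $\Der(Y_1,-)$ preserves surjections $N\to N''$. The last functor in (2.4.1) does, so it suffices to lift an element of $\Der(S,N'')$. Its boundary in $\Ex(Y_1,N')$ comes from $\Ex(S,N')$, and therefore vanishes.

Suppose $Y_k$ has been constructed with $\Der(Y_k,-)=\Der(Y_1,-)$. By (2.1.1) the coherent functor $\Ex(Y_k,-)$ is left exact, hence representable. Let $Y_{k+1}$ be the universal extension. Then (2.1.2) gives (iii) and $\Der(Y_{k+1},-)=\Der(Y_k,-)$.

Write $A_k$ for the ring of $Y_k$. We show by induction on $k$ that $A_m/\ga^{k+1}=A_k$ for all $m\ge k$. For $k=1$, apply (2.1.2) to $S\subset Y_m$: it shows that the conormal module does not depend on $m\ge1$. For $k>1$, the ring $A_m/\ga^{k+1}$ is an extension of $A_{k-1}$, so it receives a map from $A_k$. This map is onto, since it is so modulo $\ga^2$. There is also a surjection in the other direction, and so both are bijective. Now $\Lambda=\varprojlim A_k$ is a chart. It is a quotient of an adic completion of a polynomial ring, and hence excellent.

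Condition (iii) says that every extension of $Y_k$ by an $A_0$-module maps to $Y_{k+1}$. Combined with gluing over fiber products, it shows that a map to $Y$ extends over any square-zero extension to which the module lifts. This applies both to thickenings and to Artinian schemes, and the latter case is versality.

If $Y'$ is a second chart, (ii) and this lifting property give a map $Y'\to Y$ preserving $s$. It is a closed embedding by (i). By symmetry it is an isomorphism. Finally, all the functors in (i)--(iii) commute with localization, by (2.1.3).\done

\no{2.5} The element $s$ embeds $C_{S/Y}$ in $V|_S$, and by the Proposition these cones glue. We check that over $B\setminus0$ they give the usual virtual class.

There $\M|_U$ is projective, so (iii) says that $Y$ is formally smooth over $B$. The sheaf $\Ob$ is the trace-free $\Ext^2(\I,\I)$, and $o$ is the usual obstruction class, as in Donaldson--Thomas theory \cite{Th,HT}. Locally that theory is presented by a section $\sigma$ of a bundle $V_1$ on a smooth $B$-scheme $J'$, such that $T_{J'/B}\to V_1\to\Ob\to0$ is exact and $\sigma$ lifts $o$. The completion of $J'$ along the zeros of $\sigma$ is a chart for $V_1$: to get (ii), extend $S\to J'$ over $T$ arbitrarily and correct by a vector field. Adding to $V$ a summand which maps to zero in $\Ob$ multiplies the chart and the cone by that summand. So $z_V^!$ takes our cone to the virtual class. If $C^h\subset V$ is the closure of the cone over $B\setminus0$, then
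\[
\gamma(I')=z_V^!\,\dv_{C^h}(t). \tag{2.5.1}
\]

In \cite{CK}, $X_0$ is the zero scheme of a section $s_0$ of a bundle on a manifold $P$, and $\gamma(I')$ is the localized top Chern class of the induced section $\sigma_0$ on a smooth open subset $J'$ of the Hilbert scheme of $P$. Suppose the smoothing is given by $s_0+ts_1$. For $t\ne0$ and local complete intersection curves, $\Ob$ is the first direct image of the normal bundle and $o$ is the classical obstruction. Thus $\sigma_0+t\sigma_1$ is a presentation as above. Localized Chern classes commute with specialization \cite{Fu}, so the two definitions of $\gamma(I')$ agree.

\begin{stmt}{2.6 Lemma}
Let $\hat\Lambda$ be the completion of a chart at $z\in I'$. Every component of $\Spec\hat\Lambda$ on which $t$ does not vanish identically has dimension $r+1$ and is generically reduced.
\end{stmt}

\no{2.7 Proof:} Choose an arc $\hat\Lambda\to A=\C[[u]]$ whose generic point $\eta$ has $t\ne0$ and lies on the given component only. Write $\hat\Lambda=Q/\gb$, with $Q$ a power series ring over $\hat\O_{B,0}$. By versality, the obstruction map
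\[
\operatorname{coker}\bigl(\Der_B(Q,N)\to\Hom(\gb,N)\bigr)\to T^2(N)
\]
is injective for $N=A/u^k$, and so in the limit for $N=A$. As $T^2(A)$ is torsion, the Jacobian criterion shows that $\Spec\hat\Lambda$ is smooth over $B$ at $\eta$. Its relative dimension is the rank of the free module $\Der_B(\hat\Lambda,A)$.

Let $\Theta=\Der_B(\hat\Lambda,\C)$. The reduction of $\Der_B(\hat\Lambda,A)$ modulo $u$ embeds in $\Theta$. Versality, applied to $A[\epsilon]\to A[\epsilon]/(u\epsilon)$, shows that its image is the inverse image of $T^1(A)/u$ under the surjection $\Theta\to T^1(\C)$. There is an exact sequence
\[
0\to T^1(A)/u\to T^1(\C)\to\ker\bigl(u\colon T^2(A)\to T^2(A)\bigr)\to0.
\]
The ring $\O(U)\hat\otimes A$ is Gorenstein of dimension four with isolated singularities. By Auslander duality \cite{Au}, the modules $T^1(A)$ and $T^2(A)$ are therefore Matlis dual. So the outer terms have equal dimension, and the relative dimension at $\eta$ is $\dim\Theta-\frac12\dim T^1(\C)$.

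On the other hand, (2.4.1) and (2.1.3) give
\[
\dim\ker\bigl(\Theta\to T^1(\C)\bigr)=\dim\ker\bigl(T_zI'\to T^1(\C)\bigr)+r-\dim\Ob_z.
\]
By Lemmas 1.6 and 1.12 the right side is $r-\frac12\dim T^1(\C)$. Hence $\dim\Theta=r+\frac12\dim T^1(\C)$, and the relative dimension is $r$.\done

\section{Threefolds with isolated singularities}

\no{3.1} We now define the weight. Let $z=\{Z\}\in I'$ and $\hat I=\Spec\hat\O_{I',z}$. Let $\Delta$ be the base of the semiuniversal deformation, over $\hat\O_{B,0}$, of the completions of $\M_z$ at the points of $\Xi$. These completions have the same $T^1$ and $T^2$ as $\M_z|_U$, so $\Delta$ is semiuniversal for $\M_z|_U$ as well. On the reduced closure $\Delta^\circ$ of $\{t\ne0\}$ in $\Delta$, write
\[
\dv(t)=\sum_j m_j[\Delta_j].
\]
Choose a map $\hat I\to\Delta$ inducing $\M$, and lift it to a closed embedding in $\Delta\times\hat{\mathbf A}^l$. Put $\hat Y_j=\Delta_j\times\hat{\mathbf A}^l$, and expand
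\[
\sum_jm_j\,[C_{\hat I\cap\hat Y_j/\hat Y_j}]=\sum_Wm(W)[W]
\]
into irreducible cones $W$, with supports $S'(W)\subset\hat I$. Define
\[
\mu(z)=\sum_W(-1)^{\dim S'(W)}\,m(W)\,\Eu_{S'(W)}(z). \tag{3.1.1}
\]

The choices do not matter. Another resolution changes $\M$ by free summands, which do not affect $\Delta$. Suppose $\hat I$ is embedded in two versal deformations. Versality gives a map from the first, multiplied by a formal disc, to the second, which is the identity on $\hat I$ and is onto on tangent spaces. Such a map is smooth, so it changes the cones only by a vector space factor.

If $\O_Z$ has finite projective dimension, for instance if $Z$ misses $\Xi$, then $\M_z$ is locally free and $\Delta=\Spec\hat\O_{B,0}$. In this case (3.1.1) is the definition of Behrend's $\nu_{I'}(z)$.

For a chart $Y$, let $Y^\circ$ be the reduced closure of $\{t\ne0\}$, and write $\dv(t)=\sum m_j[Y^j]$ on $Y^\circ$. By Proposition 2.3 and excellence, the cycles $\sum m_j[C_{S\cap Y^j/Y^j}]$ glue to a cycle
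\[
C_0=\sum_Wm(W)[W]\quad\text{on } V|_{I'}.
\]
It has pure dimension $r$ by Lemma 2.6. Since the completed charts are versal,
\[
\mu=\sum_W(-1)^{\dim S'(W)}\,m(W)\,\Eu_{S'(W)}, \tag{3.1.2}
\]
where $W$ now runs over the components of $C_0$. In particular $\mu$ is constructible.

\begin{stmt}{3.2 Lemma}
$\gamma(I')=z_V^!\,C_0$.
\end{stmt}

\no{3.3 Proof:} In a chart, let $\tilde Y=\Spec\O_{Y^\circ}[\lambda,\ga/\lambda]$ be the deformation of $Y^\circ$ to the normal cone. The divisors $\{\lambda=0\}$ glue to a cone in $V$ of pure dimension $r+1$, whose horizontal part is $C^h$. The divisor of $t$ on $\tilde Y$ consists of the deformation spaces of the $Y^j$, with multiplicities $m_j$, and of the components $\Gamma$ of the cone which lie over $t=0$.

For such a $\Gamma$, define
\[
\varphi_\Gamma=\prod_v\operatorname{Norm}_{\kappa(v)/\C(\Gamma)}\bigl(t^{v(\lambda)}/\lambda^{v(t)}\bigr)\in\C(\Gamma)^*,
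\]
where $v$ runs over the valuations of the normalization of $\hat\O_{\tilde Y,\Gamma}$. Up to sign this is the tame symbol of $t$ and $\lambda$. It depends only on the completed local ring and these two functions, so by Proposition 2.3 it is independent of the chart.

In a two-dimensional Noetherian local domain, the orders of the tame symbols of two functions along the height one primes add up to zero (\cite[Chow Homology, ``A key lemma'']{St}; compare \cite{Kr}). Apply this to the components of $\tilde Y$, at the points of codimension two where $t=\lambda=0$. The result is the identity of cycles
\[
C_0=\dv_{C^h}(t)+\sum_\Gamma\dv(\varphi_\Gamma).
\]
It holds in each chart, hence on all of $V|_{I'}$. Now use (2.5.1).\done

\begin{stmt}{3.4 Lemma}
Let $W$ be a component of $C_0$, with support $S'$. Over a dense open subset of $S'$, the cone $W$ is the kernel of the surjection
\[
V|_{S'}\to\Omega^1_{I'}\otimes\K^{-1}|_{S'}\to\Omega^1_{S'}\otimes\K^{-1}.
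\]
\end{stmt}

\no{3.5 Proof:} Both have dimension $r$, so it suffices to show that a general vector of $W$ annihilates the tangent space of $S'$. Work in a chart, with $W$ a component of $C_{S\cap Y^j/Y^j}$. If $Y^j\subset S$, then $W$ lies in the zero section and there is nothing to prove. So suppose $Y^j\not\subset S$.

Resolve $Y^\circ$ so that $t\ga$ becomes the ideal of a simple normal crossing divisor \cite{Te}. Some component of this divisor dominates $Y^j$, and so maps onto the blow-up of $Y^j$ along $\ga$. It meets the divisor of $\ga$ in a variety $E$ which dominates $\mathbf P(W)$. At a general closed point of $E$, with image $z\in S'$, the completed local ring of the resolution is
\[
A=\C[[u,\lambda,x_1,\dots,x_m]],\qquad t=u^e\lambda^f,\qquad\ga A=(\lambda^n),
\]
with $e,n\ge1$. Write $s=\lambda^nv$. The value $v_0\in V_z$ spans a general line of $W$. By generic smoothness, the images of the vectors $\partial/\partial x_i$ span $T_zS'$.

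Put $\bar A=A/(u,x)=\C[[\lambda]]$ and $A_k=\bar A/\lambda^k$. We have a map $\Spec A_n\to I'$. Each $\xi=\partial/\partial x_i$ preserves $\ga A$, and so defines $\beta\in\Der(\O_{I'},A_n)$. Let $\beta_0\in T_zS'$ be its value. We must show that $(v_0,\beta_0)=0$.

The extension $A_{n+1}\to A_n$, with the lift of $\M$ supplied by the chart, has obstruction class $\lambda^nv_0$. The substitution $\lambda\mapsto\lambda+\epsilon$ is a map of extensions $A_{n+1}\to A_n[\epsilon]$, and takes $\lambda^n$ to $n\lambda^{n-1}\epsilon$. Hence $\partial\kappa(\partial_\lambda)=n\lambda^{n-1}v_0$ in $\Ob\otimes A_n$. By Lemma 1.12,
\[
n\lambda^{n-1}(v_0,\beta_0)=\pm\langle\kappa(\partial_\lambda),\vartheta\kappa(\xi)\rangle\quad\text{in }A_n. \tag{3.5.1}
\]

Extend $\vartheta$ to $U_A$. The derivations $\xi$ and $\zeta=\lambda\partial_\lambda-(f/e)u\partial_u$ of $A$ both kill $t$, so they have Kodaira--Spencer classes in $T^1(A)$. This module is torsion and $A$ is a domain. Therefore $\langle\kappa(\zeta),\vartheta\kappa(\xi)\rangle=0$. Restricting to $\bar A$ gives
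\[
\lambda\,\langle\kappa(\partial_\lambda),\vartheta\kappa(\xi)\rangle=0\quad\text{in }\C[[\lambda]].
\]
We may cancel $\lambda$, so the right side of (3.5.1) vanishes.\done

\begin{stmt}{3.6 Theorem}
Let $X_0$ be a projective Gorenstein threefold with isolated singularities, with a projective smoothing. Let $I'$ be any connected component of its Hilbert scheme of subschemes of dimension at most one which satisfies (0.1.1). Then, with $\mu$ defined by (3.1.1),
\[
\gamma(I')=\sum_{j\ge0}c_1(\K)^j\cap c_j(\mu)\quad\text{in }\CH_0(I').
\]
If $\K$ is numerically trivial, then $\deg\gamma(I')=\chi(I',\mu)$.
\end{stmt}

\no{3.7 Proof:} Let $W$ be a component of $C_0$, with support $S'$ of dimension $d$. Let $\rho\colon\tilde S\to S'$ be the Nash blow-up, and $\tilde\Omega$ the rank $d$ locally free quotient of $\rho^*\Omega^1_{S'}$. By Lemma 3.4, the kernel of the bundle surjection $\rho^*V\to\tilde\Omega\otimes\K^{-1}$ maps properly and birationally onto $W$. The excess intersection formula gives
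\[
z_V^![W]=\rho_*\bigl(c_d(\tilde\Omega\otimes\K^{-1})\cap[\tilde S]\bigr)
=(-1)^d\sum_jc_1(\K)^j\cap c_j(\Eu_{S'}).
\]
Sum over $W$, using Lemma 3.2 and (3.1.2).\done

\begin{stmt}{3.8 Proposition}
Suppose that the singular points of $X_0$ on $Z$ are simple hypersurface singularities. Then $\sum m_j[\Delta_j]$ is the sum, with multiplicity one, of those components of $\Delta\cap\{t=0\}$ over whose generic points $\M$ is locally free. In particular, $\mu(z)$ depends only on the formal neighborhood of $Z$ in $X_0$.
\end{stmt}

\no{3.9 Proof:} Suppose $\M$ is generically free over a component of $\Delta\cap\{t=0\}$. Then $T^2$ of a general arc in that component is torsion. The first paragraph of 2.7 shows that $\Delta$ is smooth over $B$ at the generic point of the arc. So the component occurs, with multiplicity one.

It remains to show that $\M$ is generically free over each $\Delta_j$. Resolve $\Delta^\circ$ so that $t$ becomes a monomial. Let $A=\C[[u,x_1,\dots,x_m]]$ be the completed local ring at a closed point of a divisor $\{u=0\}$ dominating $\Delta_j$, with $t=u^e\prod x_i^{f_i}$. Let $k$ be the fraction field of $A/u$.

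The $m$ derivations $\xi_i=x_i\partial_{x_i}-(f_i/e)u\partial_u$ kill $t$. As derivations $\O_\Delta\to k$ they are linearly independent, because the divisor is generically finite over $\Delta_j$. So they form a basis of $\Der_B(\O_\Delta,A)_{(u)}$, which is free of rank $m$ by 2.7. By versality their Kodaira--Spencer classes generate $T^1(A)_{(u)}$.

Now $T^1(A)_{(u)}/u$ embeds in $T^1(A/u)\otimes k$. There these classes become the Kodaira--Spencer classes of derivations of $k$. They vanish, since by the classification in \cite{Kn} every maximal Cohen--Macaulay module on a simple singularity over $\bar k$ is extended from $\C$. Thus $T^1(A)_{(u)}=0$, and Auslander duality gives $T^2(A)_{(u)}=0$. On a hypersurface, $T^2$ is the module of stable endomorphisms of $\M$ \cite{Ei}. So $\M$ is free over $(u)$.

Finally, $\Delta\cap\{t=0\}$ is the semiuniversal deformation of $\M_z$ on $X_0$ itself.\done

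\section{Threefolds with nodes}

\no{4.1} In this section $\Xi=\{x^1,x^2,\dots\}$ consists of ordinary double points. Near $x^i$ the family has the formal equation $xy-zw=\tau_i(t)$. The indecomposable maximal Cohen--Macaulay modules on a node are the free module and the ideals $S_+=(x,z)$ and $S_-=(x,w)$ \cite{Kn}. These two ideals are opposite generators of the class group $\mathbf Z$, while $\M$ has trivial determinant. So at $x^i$ the completion of $\M_z$ is
\[
S_+^{\oplus n_i}\oplus S_-^{\oplus n_i}\oplus(\text{free})
\]
for some $n_i=n_i(Z)\ge0$. The Betti numbers of $\O_Z$ at $x^i$ are eventually equal to $4n_i$.

In the space of pairs $(\Phi,\Psi)$ of $n\times n$ matrices, let $\Gamma_{n,k}$ be the closure of the orbit
\[
\Phi\Psi=\Psi\Phi=0,\qquad\operatorname{rk}\Phi=k,\qquad\operatorname{rk}\Psi=n-k .
\]

\begin{stmt}{4.2 Lemma}
The base $\Delta$ is the formal germ at the origin of
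\[
\Phi_i\Psi_i=\Psi_i\Phi_i=\tau_i(t),
\]
where $\Phi_i,\Psi_i$ are $n_i\times n_i$ matrices. The $\Delta_j$ are the germs of the products $\prod_i\Gamma_{n_i,k_i}$ with $0\le k_i\le n_i$. Each has dimension $\sum n_i^2$ and multiplicity $m_j=1$.
\end{stmt}

\no{4.3 Proof:} This is Kn\"orrer periodicity with parameters. It suffices to treat one node and to ignore free summands. Let $\delta$ be the linear matrix factorization of $xy-zw$ on the spinor space $\C^{2|2}$. The cohomology of its endomorphism complex consists of the scalars. Our module corresponds to $\delta\otimes1$ on $\C^{2|2}\otimes E$, with $E=\C^{n|n}$. An odd endomorphism $m$ of $E$ with $m^2=-\tau$ gives a deformation $\delta+m$, and such an $m$ is the same as a pair $(\Phi,\Psi)$.

Over a small extension, any lift of $\delta+m$ can be written $\delta+m'+\eta$, where $m'$ lifts $m$ and $\eta$ has coefficients in the kernel. The equation it must satisfy is $[\delta,\eta]=-(m'^2+\tau)$. The left side vanishes at the node and the right side is constant, so both are zero. Thus $\eta$ is an endomorphism of $E$ plus a coboundary, and can be absorbed in $m'$. This proves versality, and the tangent spaces agree.

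A solution with $\tau=0$ can be diagonalized by changes of basis, so it lies in some $\Gamma_{n,k}$. Near a point of the open orbit, we may change bases so that $\Phi=\operatorname{diag}(1,\Phi')$ and $\Psi=\operatorname{diag}(\tau,\Psi')$, with $\Psi'$ invertible. The equations then read $\Phi'=\tau\Psi'^{-1}$. So $\Delta$ is smooth over $B$ there, of relative dimension $\dim GL_n=n^2$. Finally, an irreducible cone remains irreducible after completion at its vertex.\done

\begin{stmt}{4.4 Theorem}
Let $Z$ be a local complete intersection curve. Then $n_i\le1$ for all $i$, with equality exactly at the nodes on $Z$ where $Z$ is not cut out in $X_0$ by two equations. Suppose there are $k$ such nodes, and let $a_i,b_i$ be the pull-backs of $\Phi_i,\Psi_i$ to $\hat I$. Then
\[
\mu(z)=\sum_\varepsilon\nu_{I_\varepsilon}(z),
\]
where $I_\varepsilon$ runs over the $2^k$ subschemes of $\hat I$ obtained by setting one of $a_i,b_i$ equal to zero for each $i$.
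\end{stmt}

\no{4.5 Proof:} At a node on $Z$, let $g_1,g_2,g_3$ generate the ideal of $Z$ in four-space, and write $xy-zw=\sum g_jh_j$. The Koszul matrix factorization of this expression has rank four, and gives the tail of a free resolution of $\O_Z$ \cite{Ei}. If no $h_j$ is a unit it is minimal, and $n_i=1$. If some $h_j$ is a unit, then $Z$ is cut out in $X_0$ by two equations, and $n_i=0$. By Lemma 4.2 the $\Delta_j$ are the $2^k$ smooth branches of $\prod\{a_ib_i=0\}$. For each of them, (3.1.1) is Behrend's definition.\done

\medskip
Note that $n_i=1$ if $Z$ passes through $x^i$ and is smooth there, or lies on a smooth surface germ in $X_0$ through $x^i$. In either case the $h_j$ can be chosen to vanish at $x^i$.

\begin{stmt}{4.6 Theorem}
Suppose that $I'$ is smooth of dimension $d$, and let $D\subset I'$ be the locus where $\O_Z$ has infinite projective dimension. Then $D$ is a divisor, given formally at each point by $\prod\det\Phi_i=0$, where the entries of the $\Phi_i$ are part of a system of coordinates. Moreover
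\[
\mu=(-1)^d\,\mathbf 1_{I'\setminus D}.
\]
Hence $\deg\gamma(I')=(-1)^d\chi(I'\setminus D)$ if $\K$ is numerically trivial. If all the curves are local complete intersections, then $D$ has simple normal crossings and, for any $\K$,
\[
\gamma(I')=c_d\bigl(\Omega^1_{I'}[\log D]\otimes\K^{-1}\bigr)\cap[I'].
\]
\end{stmt}

\no{4.7 Proof:} By Lemma 1.12, the differential of $\hat I\to\Delta$ has rank $\sum n_i^2$, which is the dimension of the $\Delta_j$. So one of the $\Delta_j$ is smooth, and $\hat I$, being reduced and irreducible, maps to it by a smooth map. A cone which is smooth at its vertex is linear. For $0<k<n$ the cone $\Gamma_{n,k}$ spans the whole space of pairs, and so is not linear.

Thus, after exchanging $\Phi_i$ and $\Psi_i$ where necessary, all the $\Psi_i$ vanish on $\hat I$, and the entries of the $\Phi_i$ extend to coordinates by adding $l=d-\sum n_i^2$ functions. The module is free exactly where all the $\Phi_i$ are invertible. This describes $D$.

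We have now embedded $\hat I$ in $\Delta\times\hat{\mathbf A}^l$ as $\{t=0,\ \Psi_i=0\}$. Each $\Gamma_{n,k}$ is invariant under scaling of $\Psi$, so it is its own normal cone along $\Psi=0$. The support of this cone is $\{\operatorname{rk}\Phi\le k\}$. It has dimension $k(2n-k)$, and its Euler obstruction at the origin is $\binom nk$ \cite{GGR}. The Euler obstruction is multiplicative, so
\[
\mu(z)=(-1)^l\prod_i\sum_{k=0}^{n_i}(-1)^k\binom{n_i}{k}.
\]
This is $0$ if some $n_i>0$, and $(-1)^d$ otherwise.

For local complete intersections all $n_i\le1$. The loci $\{n_i=1\}$ are then smooth divisors meeting transversally. The MacPherson class of $\mathbf 1_{I'\setminus D}$ is $c(T_{I'}[-\log D])\cap[I']$ by \cite{Al}, and Theorem 3.6 gives the last formula.\done

\section{Applications}

\no{5.1 Example:} Let $X_0$ be nodal with $\omega_{X_0}$ trivial, and let it contain a smooth surface passing through $\ell$ nodes. Suppose that a complete linear system $|L|\cong\mathbf P^d$ on the surface, with $d\ge1$, is scheme-theoretically a component of the Hilbert scheme of $X_0$. By Theorem 4.6 the curves through the nodes form $\ell$ hyperplanes in general position, as Knutsen \cite{Knu} found for regular surfaces. Hence
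\[
\deg\gamma(|L|)=\binom{\ell-2}{d}.
\]
This is the number in \cite[Thm.~1.1]{Knu}. As a virtual count it holds even if every member of $|L|$ is singular, and whether or not the curves are obstructed in an ambient space.

\no{5.2 Example:} Let $Z$ be a smooth curve through $k\ge1$ nodes of a nodal $X_0$. Suppose that $\{Z\}$ is an isolated point $I'$ of the Hilbert scheme, possibly nonreduced, and that (0.1.1) holds. This case is excluded in \cite{CK}, where the general curve must avoid the nodes. In a chart, each $I_\varepsilon$ of Theorem 4.4 is a finite scheme cut out by $r$ equations in a smooth branch of dimension $r$. Its Behrend number is therefore its length, and
\[
\deg\gamma(I')=\sum_\varepsilon\operatorname{length}(I_\varepsilon)\ge2^k .
\]
So in every smoothing, $Z$ moves to a finite scheme of smooth curves of virtual degree at least $2^k$.

\no{5.3 Example:} One might hope that $\mu$ could always be chosen to depend on $X_0$ alone. It cannot. The sextic del Pezzo surface is a hyperplane section of both $P_1=(\mathbf P^1)^3$ and the flag threefold $P_2$, each embedded in $\mathbf P^7$. So the projective cone over it is a flat limit of either one. These are the two well-known smoothings of that singularity; see \cite{Gr}.

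Let $X_0$ be the double cover of the cone branched along a general quartic section. It has trivial dualizing sheaf and two isolated Gorenstein singular points. It is smoothed by the double covers of $P_1$ and $P_2$ branched along quartic sections. The branch surfaces have Euler characteristic $240$, while $\chi(P_1)=8$ and $\chi(P_2)=6$. Take $I'=X_0$, the Hilbert scheme of one point. Then $\deg\gamma(I')=-\chi(X_t)$, which is $224$ for the first smoothing and $228$ for the second.

Thus the dependence on the local smoothing in Theorem 3.6 is unavoidable. We do not know whether Proposition 3.8 has an analogue for all isolated hypersurface singularities.

\end{document}
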